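# Rational maximum likelihood estimators for linear concentration models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Gaussian linear concentration models of maximum likelihood degree one and, more generally, the homaloidal hyperbolic polynomials. The estimator is rational if and only if it continues without branching to the tube over the cone of sufficient statistics. It is then always given by a clique-and-separator formula, in which hyperbolic polynomials replace principal minors. We use this to list all such models whose constraints involve only off-diagonal entries. In particular, the spanning tree polynomial of a graph is homaloidal if and only if the graph is chordal, as conjectured by Cox, Misra and Semnani.

## 1. Introduction

### Setting

Let $V$ be a finite-dimensional real vector space. A real homogeneous polynomial $p$ on $V$ is *hyperbolic* with respect to $a$ if $p(a)>0$ and $p(x+ta)$ has only real roots $t$ for every $x\in V$. The component $K$ of $\{p\ne0\}$ containing $a$ is a convex cone, the *hyperbolicity cone*. We assume that $p$ is *complete*, meaning that $\overline K$ contains no line. Put
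$$C=\{\xi\in V^*:\xi>0\text{ on }\overline K\setminus 0\},\qquad T=C+iV^*,\qquad \varphi=d\log p .$$

For $\xi\in C$, the function $\log p(x)-\xi(x)$ has a unique maximizer $\psi(\xi)\in K$, the *maximum likelihood estimator* (MLE). The *ML degree* is the degree of the rational map $\varphi$. It equals one exactly when $\psi$ is rational, and $p$ is then called *homaloidal*. We also use
$$\Phi(\xi)=\frac1{p(\psi(\xi))},\qquad I(s,\xi)=\int_Kp(x)^se^{-\xi(x)}\,dx\quad(s>0).$$

A *linear concentration model* is a linear space $L$ of real symmetric matrices containing a positive definite matrix. It is the case $V=L$, $p=\det|_L$. Here $C$ is the cone of sufficient statistics, $\Phi$ is the determinant of the fitted covariance matrix, and $I$ is the normalizing constant of the conjugate Wishart-type prior.

### Previous results

Discrete models of ML degree one were classified by Huh [Hu]. For Gaussian models the following was known.

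* A graphical model has ML degree one if and only if its graph is chordal. This is due to Sturmfels and Uhler [SU], and the proof was completed by Améndola, Dinu, Michałek and Vodička [ADMV]. Exact ML degrees have since been found for cycles [DV] and for further families of graphs [Me].
* Améndola, Gustafsson, Kohn, Marigliano and Seigal [AGKMS] translated the general problem into a nonlinear differential equation. They identified the linear case with the open problem of describing homaloidal polynomials. That problem is solved for plane curves [Do] and for products of linear forms [DP], among other special cases.
* Wei [We] showed that, for irreducible $p$, the function $\Phi$ is a *polynomial* exactly when $p$ is the determinant of a simple Euclidean Jordan algebra. Already for a path on three vertices, $\Phi$ is rational but not polynomial.
* Block elimination orders are a sufficient condition for explicit formulas [Is, CGIK].
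* Cox, Misra and Semnani [CMS] proved that the spanning tree polynomial of a chordal graph is homaloidal. They conjectured the converse and proved it for cycles. The conjecture is recorded as open in [ADMV] and [ACGR].

### New results

The first theorem applies to every linear concentration model.

**Theorem A.** *For a complete hyperbolic polynomial $p$, the following are equivalent.*

* *(a) The ML degree is one.*
* *(b) The MLE $\psi$ extends to a single-valued meromorphic map on the tube $T$.*
* *(c) $\Phi=c\prod_jq_j^{m_j}$, where the $m_j$ are nonzero integers and the $q_j$ are pairwise nonproportional irreducible polynomials, each hyperbolic with respect to every point of $C$.*
* *(d) The mean $E(s,\xi)=-d_\xi\log I(s,\xi)$ of the conjugate prior is a rational function of $(s,\xi)$.*

*In this case $\psi=\sum_jm_j\,d\log q_j$, and $C$ is the hyperbolicity cone of $\prod_jq_j$.*

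For a chordal graph, the $q_j$ are the principal minors indexed by maximal cliques ($m_j>0$) and by minimal separators ($m_j<0$). This is the classical formula in [La, §5.3]. Theorem A says that every rational MLE of a linear concentration model has this shape.

For the second theorem, view $L$ as a subspace of $\operatorname{Sym}^2W$, where $\dim W=n$. Say that $L$ has *free diagonal* if it contains all diagonal matrices in some basis of $W$. This class includes:

* every model defined by linear constraints on off-diagonal entries, such as graphical and edge-coloured graphical models;
* every model spanned by rank-one matrices, such as the Laplacian (Hüsler–Reiss) models.

Call $L$ *decomposable* if there are a basis $w_1,\dots,w_n$ of $W$ and subspaces $N_i\subset W_i=N_i\oplus\mathbb Rw_i$ such that
$$N_1=0,\qquad\text{each }N_i\ (i>1)\text{ lies in some }W_j\text{ with }j<i,\qquad L=\sum_i\operatorname{Sym}^2W_i .$$
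The $N_i$ need not be coordinate subspaces.

**Theorem B.** *For a model $L$ with free diagonal, the following are equivalent.*

* *(i) The ML degree is one.*
* *(ii) $C$ is a hyperbolicity cone.*
* *(iii) $\overline C$ is spectrahedral.*
* *(iv) $L$ is decomposable.*

*In this case the MLE for a positive definite sample covariance $S\in\operatorname{Sym}^2W^*$ is*
$$\sum_{i=1}^n\Big[(S|_{W_i})^{-1}-(S|_{N_i})^{-1}\Big].\tag{1}$$

Section 5 gives three applications.

1. We prove the conjecture of [CMS].
2. We show that Roverato's proposed formula for $G$-Wishart normalizing constants fails for every nonchordal graph.
3. By a separate short argument, we prove Conjecture 4.12 of [ACGR].

We do not obtain an explicit list of models when the diagonal is constrained. Section 6 shows that no description by elimination orders is possible in that generality.

## 2. Preliminaries

We use the following published results.

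**(F1) Hyperbolic polynomials** [Gå, Gü]. The polynomial $p$ has no zeros on $K+iV$. The Hessian of $-\log p$ is positive definite on $K$. The map $\varphi:K\to C$ is an analytic diffeomorphism with inverse $\psi$.

**(F2) Ginzburg's theorem** [Gi, Theorem 3.2]. For $\sigma\in\mathbb C$, the module $\mathbb C[x,p^{-1}]p^\sigma$ over the Weyl algebra is holonomic, and in particular finitely generated. Its characteristic cycle in $V_{\mathbb C}\times V^*_{\mathbb C}$ is the limit, as $\varepsilon\to0$, of the graphs $\{(x,\varepsilon\varphi(x)):p(x)\ne0\}$.

**(F3) Bertini's theorem** [Jo, §6]. Under a dominant morphism from an irreducible complex variety to an affine space, the preimage of a general line is irreducible.

**(F4) Hyperbolicity cones are facially dual complete** [LRS]. Let $G$ be a face of a closed hyperbolicity cone. A linear functional that is nonnegative on $G$ agrees on $G$ with one that is nonnegative on the whole cone.

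Euler's identity gives $\xi(\psi(\xi))=\deg p$. Differentiating this identity, and using $\varphi\circ\psi=\mathrm{id}$, gives the standard formula
$$\psi=d\log\Phi.\tag{2}$$
The integral $I(s,\xi)$ is holomorphic for $\operatorname{Re}s>0$ and $\xi\in T$.

**Lemma 1.** $\varphi(K+iV)\subset T$.

*Proof.* Let $z\in K+iV$ and $a\in\overline K\setminus0$. By (F1), the roots $t_j$ of $t\mapsto p(z+ta)$ have negative real part. Hence $\varphi(z)(a)=\sum_j(-1/t_j)$ has nonnegative real part. This real part is pluriharmonic in $z$ and positive on $K$, so it is positive everywhere. ∎

The map $\varphi$ is dominant and homogeneous of degree $-1$. We fix a nonempty Zariski open set $\Omega\subset V_{\mathbb C}^*$, stable under nonzero scalars, over which $\varphi:\{p\neq0\}\to V^*_{\mathbb C}$ is a finite unramified covering. Its number of sheets is the ML degree.

## 3. Proof of Theorem A

We prove (a)⇒(d)⇒(c)⇒(b)⇒(a). The implication (c)⇒(b) is immediate from (2).

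Two earlier ideas are used here. Etingof, Kazhdan and Polishchuk [EKP] related birational gradient maps to Fourier transforms of rank one. Scott and Sokal [SS] used Laplace transforms to exclude zeros from tubes.

### 3.1. (a) implies (d)

Choose coordinates $x_i$ on $V$. Let $k_0$ be the field generated by the coefficients of $p$, and let $\sigma\in\mathbb C$ be transcendental over $k_0$. Put $M=\mathbb C[x,p^{-1}]p^\sigma$.

**Step 1: $M$ has rank one over $\mathbb C[\partial]$.** We compare two filtrations, as in [HK, Br].

Grade $M=\bigoplus_jM_j$ by $\deg x_i=1$ and $\deg p^\sigma=0$. Then each $\partial_i$ has degree $-1$. Choose finitely many homogeneous generators $u_l$ of $M$, of degrees $d_l$, and put
$$F_k=\operatorname{span}\{x^\alpha\partial^\beta u_l:|\beta|\le k\},\qquad F'_k=\operatorname{span}\{x^\alpha\partial^\beta u_l:|\alpha|+d_l\le k\}.$$
The filtration $F$ is good, so the $\mathbb C[x,\xi]$-module $\operatorname{gr}^FM$ defines the characteristic cycle. The $F'_k$ are $\mathbb C[\partial]$-submodules. They exhaust $M$ and vanish for $k\ll0$.

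Since $x^\alpha\partial^\beta u_l$ has degree $|\alpha|-|\beta|+d_l$, we have $F'_k\cap M_j=F_{k-j}\cap M_j$. Thus $\operatorname{gr}^{F'}M\cong\operatorname{gr}^FM$, with $\partial_i$ corresponding to $\xi_i$. Rank is additive, so
$$\operatorname{rank}_{\mathbb C[\partial]}M=\dim_{\mathbb C(\xi)}\big(\operatorname{gr}^FM\otimes_{\mathbb C[\xi]}\mathbb C(\xi)\big).\tag{3}$$

By (a), the part of the graph of $\varepsilon\varphi$ over $\Omega$ is $\{(\varepsilon\psi(\xi),\xi):\xi\in\Omega\}$. Its limit is $\{0\}\times\Omega$, with multiplicity one. By (F2), the $\mathbb C(\xi)[x]$-module on the right of (3) is supported at $x=0$ and has length one. So the rank is one.

**Step 2: a first-order equation for $I$.** By Step 1, for each $i$ there are polynomials $P_i,Q_i$, not both zero, with
$$Q_i(\partial)(x_ip^\sigma)=P_i(\partial)p^\sigma .$$
This identity is a finite homogeneous linear system in the coefficients of $P_i$ and $Q_i$, defined over $k_0[\sigma]$. It therefore has a nonzero solution over $k_0[\sigma]$. Since $\sigma$ is transcendental, we may replace it by a variable $s$:
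$$Q_i(s,\partial)(x_ip^s)=P_i(s,\partial)p^s\quad\text{on }K,\text{ for all }s.$$

Recall that $p$ vanishes on $\partial K$. For large real $s$, the extension of $p^s$ by zero outside $K$ has as many continuous derivatives as we need, all of polynomial growth. Integration by parts gives
$$-Q_i(s,\xi)\,\frac{\partial I}{\partial\xi_i}=P_i(s,\xi)\,I\qquad(\xi\in C).$$
By analyticity this holds for all $s>0$. As $I>0$, the polynomial $Q_i$ is not zero. Hence $E_i=P_i/Q_i$ is rational. ∎

### 3.2. (d) implies (c) and the final assertion

**Step 1: $\psi$ is rational.** Let $\xi\in C$. The substitution $x=sy$ shows that $E(s,\xi)/s$ is the mean of the probability density on $K$ proportional to $(p(y)e^{-\xi(y)})^s$. The function $pe^{-\xi}$ decays exponentially and has the unique maximizer $\psi(\xi)$. Therefore
$$E(s,\xi)/s\longrightarrow\psi(\xi)\qquad(s\to\infty).\tag{4}$$

Write $E=P/Q$, where $P$ is a vector of polynomials and $Q=Q_0(\xi)s^r+\dots$ has leading coefficient $Q_0\neq0$. By (4), $P$ has degree at most $r+1$ in $s$. So $\psi$ is rational, and (4) holds locally uniformly on the complex set $\{Q_0\ne0\}$.

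Now $\Phi$ is rational and homogeneous. Factor it over $\mathbb C$ as $c\prod q_j^{m_j}$, with all $m_j\neq0$. By (2), $\psi=\sum m_j\,d\log q_j$.

**Step 2: no $q_j$ vanishes on $T$.** Suppose that $q_j$ does. Take a general point of $\{q_j=0\}\cap T$ and a general complex line through it. In that line choose a small closed disc $D\subset T$ centred at the point, such that $Q_0\prod_i q_i$ has no zero on $D$ except the centre. Regard $\psi$ and $E(s,\cdot)$ as one-forms on $V^*_{\mathbb C}$. Then
$$\frac1{2\pi i}\oint_{\partial D}\psi=m_j.$$

The identity $Q\,d_\xi I=-PI$ holds on $T$ by analytic continuation. For all large $s$, the polynomial $Q(s,\cdot)$ has no zero on $\partial D$. Then $I(s,\cdot)$ has none either. Indeed, at such a zero the equation $dI=-EI$ would force $I(s,\cdot)$ to vanish nearby, and hence identically.

By the argument principle,
$$\nu(s)=-\frac1{2\pi i}\oint_{\partial D}E(s,\cdot)$$
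is an integer for all large real $s$. It is continuous in $s$, so it is constant. But (4) gives $\nu(s)/s\to-m_j\ne0$, a contradiction.

**Step 3: hyperbolicity.** By homogeneity, $q_j$ has no zeros on $V^*\pm iC$. So for $\theta\in C$ and real $\xi$, we have $q_j(\theta)\ne0$, and $q_j(\xi+t\theta)$ has only real roots. It follows that $q_j/q_j(\theta)$ is real. After this normalization, $q_j$ is hyperbolic with respect to every point of $C$. This proves (c).

It remains to show that $\prod q_j$ vanishes on $\partial C$. Otherwise $\psi$ is regular at some $\xi\in\partial C$, with $\psi(\xi)\in\overline K$ and $p(\psi(\xi))=1/\Phi(\xi)\ne0$. Then $\psi(\xi)\in K$, so $\xi=\varphi(\psi(\xi))\in C$. This is impossible because $C$ is open. ∎

### 3.3. (b) implies (a)

Put $T_+=V^*+iC$, and define $\psi_+(\zeta)=-i\psi(-i\zeta)$ on $T_+$. By Lemma 1, $\varphi(V-iK)\subset T_+$.

**Step 1: $\psi_+$ inverts $\varphi$.** By the identity theorem, $\varphi\circ\psi_+=\mathrm{id}$ off a proper analytic subset of $T_+$. Such a subset does not disconnect a ball. So on each small ball in $\Omega\cap T_+$, the map $\psi_+$ coincides with one sheet of the covering, and is holomorphic there.

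The set $(V-iK)\cap\varphi^{-1}(\Omega)$ is connected. The identity
$$\psi_+(\varphi(z))=z\tag{5}$$
holds on its intersection with $-iK$, and hence on the whole set.

**Step 2: real critical points are boundary values.** Let $\xi\in\Omega$ be real, and let $B\subset\Omega$ be a small ball around $\xi$. The set $B\cap T_+$ is convex, so $\psi_+$ coincides there with one sheet over $B$. Let $\beta(\xi)$ be the value of that sheet at $\xi$. We claim that
$$x\in V\text{ and }\varphi(x)=\xi\quad\Longrightarrow\quad x=\beta(\xi).\tag{6}$$
To see this, apply (5) to $z=x-i\varepsilon a$ with $a\in K$, and let $\varepsilon\downarrow0$.

**Step 3: boundary values along a line are real.** Real lines with direction in $C$ are Zariski dense among all complex lines. By (F3) we can choose such a line $\ell(\lambda)=\xi_0+\lambda\theta$, meeting $\Omega$, over which the covering is connected. Let $\Lambda$ be the finite set of $\lambda\in\mathbb C$ with $\ell(\lambda)\notin\Omega$.

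The map $f=\psi_+\circ\ell$ is holomorphic on $\{\operatorname{Im}\lambda>0\}\setminus\Lambda$. It extends analytically across $\mathbb R\setminus\Lambda$, with values $\beta(\ell(\lambda))$. For large real $\lambda$ we have $\ell(\lambda)\in C$, so $f(\lambda)$ is real by (6).

We now move to the left along $\mathbb R$. By analyticity, $f$ stays real until we reach a point $\lambda_0\in\Lambda$. Near $\lambda_0$, write a convergent Puiseux expansion
$$f(\lambda)=g(\delta),\qquad\delta=(\lambda-\lambda_0)^{1/k},\qquad0\le\arg\delta\le\pi/k,$$
with $k$ minimal. The Laurent series $g$ has real coefficients, because it is real for $\delta>0$. Moreover $\varphi(g(\delta))=\ell(\lambda_0+\delta^k)$ for all small complex $\delta\neq0$.

For small $\delta>0$, the point $g(-\delta)$ is real. By (6),
$$g(-\delta)=f\big(\lambda_0+(-\delta)^k\big)=\begin{cases}g(\delta)&k\text{ even},\\ g(e^{i\pi/k}\delta)&k\text{ odd}.\end{cases}$$
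So $g(\omega\delta)=g(\delta)$, where $\omega=-1$ for even $k$ and $\omega=-e^{i\pi/k}$ for odd $k$. In both cases $\omega^k=1$. If $k>1$, then $\omega\ne1$, which contradicts the minimality of $k$. Hence $k=1$, and $f$ is also real just to the left of $\lambda_0$.

Thus $f$ is real on all of $\mathbb R\setminus\Lambda$. By Schwarz reflection, it extends to a single-valued section of the covering over $\mathbb C\setminus\Lambda$. A connected covering with a section has one sheet. This proves (a) and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We regard an element $x\in\operatorname{Sym}^2W$ both as a bilinear form on $W^*$ and as a map $W^*\to W$. We write $uv$ for the symmetric product, and PSD for positive semidefinite. Put
$$X(L)=\{w\in W:w^2\in L\}.$$
Thus $L$ has free diagonal exactly when $X(L)$ spans $W$.

A subspace $A\subset W$ is a *clique* if $\operatorname{Sym}^2A\subset L$, or equivalently $A\subset X(L)$. A nonzero $y\in W^*$ is *simplicial* if the subspace $Ly=\{xy:x\in L\}$ is a clique. For a subspace $Z\subset W$, let $L/Z$ be the image of $L$ in $\operatorname{Sym}^2(W/Z)$. We write $L/z$ for $L/\mathbb Rz$.

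Since $L$ contains a positive definite element, $\overline C$ consists of the restrictions to $L$ of the PSD forms $S\in\operatorname{Sym}^2W^*$. Let $e\in\overline K$ have range $Z$. The face $\overline C\cap e^\perp$ consists of the restrictions of those PSD forms $S$ that vanish on $Z$. Therefore
$$\text{the annihilator of }\overline C\cap e^\perp\text{ in }L\text{ is }\ker(L\to L/Z).\tag{7}$$

### 4.1. Decomposable models

Let $y$ be simplicial. Put $H=\ker y$, $N=Ly\cap H$ and $L'=L\cap\operatorname{Sym}^2H$. Every $x\in L$ with $t=x(y,y)\ne0$ has the Schur complement decomposition
$$x=x'+tw^2,\qquad w=xy/t\in Ly,\quad y(w)=1,\quad x'\in L'.\tag{8}$$
If $x$ is PSD, so is $x'$. If $x$ is positive definite, then $x'$ is a positive definite element of $\operatorname{Sym}^2H$. So $L'$ is a model on $H$, and $L=L'+\operatorname{Sym}^2(Ly)$.

**Lemma 2.**

1. *For $n\ge2$, the model $L$ is decomposable if and only if it has a simplicial $y$ for which $L'$ is decomposable.*
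2. *If $L$ is decomposable, then $X(L)=\bigcup W_i$, and every PSD element of $L$ is a sum of squares of vectors in $X(L)$.*
3. *If $L$ is decomposable and $A\neq W$ is a clique, then some simplicial covector vanishes on $A$.*

Part 3 is the analogue of Dirac's lemma on simplicial vertices [Di].

*Proof.* We use induction on $n$. The case $n=1$ is trivial.

Suppose that $L$ is decomposable, and let $y$ be the last vector of the dual basis. Then $Ly=W_n$ and $L'=\sum_{i<n}\operatorname{Sym}^2W_i$. This gives one direction of part 1.

If $w\in X(L)$ and $y(w)\ne0$, then $w$ is proportional to $w^2y\in Ly$. So $X(L)=Ly\cup X(L')$. A PSD element with $x(y,y)=0$ lies in $L'$, and every other PSD element decomposes by (8). Part 2 follows by induction.

Conversely, suppose that $y$ is simplicial and $L'$ is decomposable. The subspace $N$ lies in $X(L')=\bigcup_{j<n}W_j$, and hence in a single $W_j$. Take $N_n=N$ and any $w_n\in Ly\setminus H$. This completes part 1.

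For part 3, take $y$ as in part 1. If $A\subset H$, then $y$ works. Otherwise $A$ is spanned by its vectors outside $H$, so $A\subset Ly$. If $Ly=W$, then every nonzero covector is simplicial. If $Ly\neq W$, then $N\ne H$ is a clique of $L'$. By induction, some $y'\in H^*$ is simplicial for $L'$ and vanishes on $N$. Extend $y'$ to $W=H+Ly$ by zero on $Ly$. Then $Ly'=L'y'$, so $y'$ is simplicial for $L$, and it vanishes on $A$. ∎

**Proof that (iv) implies (i) and (iii).** By Lemma 2(2), $\overline C$ is defined by the conditions $S|_{W_i}\succeq0$. This is (iii). For graphs it is the completion theorem of [GJSW].

In the coordinates (8), the log-likelihood equals, up to a constant,
$$\big[\log\det x'-\langle S,x'\rangle\big]+\big[\log t-t\,S(w,w)\big].$$
The variables $x'$, $t$ and $w$ vary independently. The second bracket is maximal when $w$ is $S$-orthogonal to $N_n$ and $t=1/S(w,w)$. At that point $tw^2=(S|_{W_n})^{-1}-(S|_{N_n})^{-1}$. Induction gives (1), which is rational. ∎

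Theorem A gives (i)⇒(ii). Spectrahedral cones are hyperbolicity cones, so (iii)⇒(ii). It remains to prove (ii)⇒(iv).

### 4.2. A lifting property

Call $L$ *admissible* if it has free diagonal and satisfies the following condition.

> For every subspace $Z$ spanned by vectors of $X(L)$, each PSD element of $L/Z$ is the image of a PSD element of $L$.

**Lemma 3.** *If $L$ has free diagonal and $C$ is a hyperbolicity cone, then $L$ is admissible.*

*Proof.* Such a subspace $Z$ is the range of a sum of squares $e\in\overline K$. If $x\in L$ has PSD image in $L/Z$, then $x$ is nonnegative on the face $\overline C\cap e^\perp$. By (F4), it agrees on that face with some $\tilde x\in\overline K$. By (7), $x$ and $\tilde x$ have the same image in $L/Z$. ∎

**Lemma 4.** *Let $L$ be admissible, and let $Z$ be spanned by vectors of $X(L)$. Then $X(L)\to X(L/Z)$ is onto, and both $L/Z$ and $L\cap\operatorname{Sym}^2Z$ are admissible.*

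*Proof.* First let $Z=\mathbb Rz$, and let $w\in W$ have nonzero image $\bar w\in X(L/z)$. A PSD lift of $\bar w^2$ has range in $\operatorname{span}(w,z)$. It therefore has the form $(w+az)^2+bz^2$. Since $z^2\in L$, we get $w+az\in X(L)$. This proves surjectivity.

It follows that the preimage of a subspace spanned by vectors of $X(L/z)$ is spanned by vectors of $X(L)$. Hence $L/z$ is admissible. Iterating gives both claims about $L/Z$ for general $Z$.

Now let $Z'\subset Z$ be spanned by vectors of $X(L)$, and let $x\in L\cap\operatorname{Sym}^2Z$ have PSD image modulo $Z'$. Choose a PSD element $\tilde x\in L$ with the same image. For $y\in Z^\perp$ we have $\tilde x(y,y)=x(y,y)=0$, so $\tilde xy=0$. Thus $\tilde x\in\operatorname{Sym}^2Z$. ∎

The next proposition, together with Lemma 3, completes the proof of Theorem B.

**Proposition 5.** *Every admissible model is decomposable.*

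*Proof.* We use induction on $n$, and may assume $n\ge2$.

**Step 1: every extreme ray of $\overline K$ has rank one.** Let $e$ span an extreme ray, and let $R$ be its range. Then $L\cap\operatorname{Sym}^2R=\mathbb Re$. Suppose that $\dim R\ge2$. Then $R\cap X(L)=0$.

Choose $z\in X(L)\setminus0$. By induction $L/z$ is decomposable, so the image of $e$ is a sum of squares of vectors in $X(L/z)$. These vectors span the image of $R$, and they lift to $X(L)$ by Lemma 4. So $Z=R\oplus\mathbb Rz$ is spanned by vectors of $X(L)$.

If $Z\ne W$, then $L\cap\operatorname{Sym}^2Z$ is decomposable by induction. By Lemma 2(2), $e$ is then a sum of rank-one PSD elements of $L$, a contradiction.

So $R=\ker y$ is a hyperplane. The map $L\to W$, $x\mapsto xy$, has kernel $\mathbb Re$. Hence $\dim L\le n+1$. In a basis chosen from $X(L)$, the space $L$ is thus spanned by the diagonal matrices and at most one further matrix $B$ with zero diagonal. Since $e$ has rank at least two and is extreme, $L$ is not the space of diagonal matrices. So we may assume $B_{12}\ne0$.

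The quotient of $L$ by the last $n-2$ basis vectors consists of all symmetric $2\times2$ matrices. By Lemma 4, for every $t\ne0$ there is a vector $v=(1,t,v_3,\dots,v_n)\in X(L)$. The off-diagonal part of $v^2$ is a nonzero multiple of $B$.

If $B_{1k}\ne0$ for some $k\ge3$, then $t=B_{2k}/B_{1k}$ for every $t\ne0$, which is absurd. Hence $v_k=0$ for all $k\geq3$, and $B$ is supported in positions $(1,2)$ and $(2,1)$. So $L$ is the direct sum of a full $2\times2$ block and a diagonal block. All its extreme rays have rank one, again a contradiction.

**Step 2: for some $z\in X(L)\setminus0$, the subspace $A=\{u\in W:zu\in L\}$ is a clique.** The boundary of the semialgebraic cone $\overline C$ contains a relatively open smooth hypersurface $\Sigma$. At $\xi\in\Sigma$ the supporting hyperplane is unique, so the face $\overline K\cap\xi^\perp$ is a single ray. By Step 1, this ray is spanned by $z(\xi)^2$, where $z(\xi)$ is a unit vector for a fixed inner product. After shrinking $\Sigma$, the map $\xi\mapsto z(\xi)$ is smooth and has constant rank.

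Fix $\xi\in\Sigma$. Put $z=z(\xi)$ and $G=\overline C\cap(z^2)^\perp$. By (7), the annihilator of $G$ is $zA$, so $\dim G=\dim L-\dim A$. Near $\xi$, the fibre of $z(\cdot)$ through $\xi$ is $\Sigma\cap G$. This is a nonempty relatively open subset of the convex set $G$, so it has dimension $\dim G$. Hence the rank of $z(\cdot)$ is
$$(\dim L-1)-\dim G=\dim A-1.$$

Differentiating the relation $z(\cdot)^2\in L$ shows that the image of the differential lies in $A$. The image is also orthogonal to $z\in A$. By the dimension count, it is the orthogonal complement of $z$ in $A$.

Let $u$ lie in this complement. There is a smooth curve $z(t)$ in $X(L)$ with $z(0)=z$ and $z'(0)=u$. Differentiating $z(t)^2\in L$ twice gives $u^2+z\,z''(0)\in L$. So $\bar u\in X(L/z)$, and by Lemma 4, $(u+az)^2\in L$ for some $a$. Since $zu$ and $z^2$ lie in $L$, this holds for every $a$. Thus $A\subset X(L)$.

**Step 3: $L$ has a simplicial covector.** If $A=W$, then $L=\operatorname{Sym}^2W$, and every nonzero covector is simplicial. Otherwise $A/\mathbb Rz$ is a proper clique of the decomposable model $\bar L=L/z$. By Lemma 2(3), there is a covector $y\in(W/\mathbb Rz)^*\subset W^*$ that vanishes on $A$ and is simplicial for $\bar L$.

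We claim that $z\notin Ly$. Suppose that $xy=z$ with $x\in L$. Then $\bar xy=0$, so $\bar x$ lies in the model $\bar L'$ attached to $(\bar L,y)$ in §4.1. That model contains a positive definite element, so $\bar x$ is a difference of two PSD elements of $\bar L'$. Lift them to PSD elements $x_1,x_2\in L$. Since $x_i(y,y)=0$, we have $x_iy=0$. Also $x-x_1+x_2=zu$ for some $u\in A$, and $(zu)y=0$ because $y$ vanishes on $A$. So $xy=0$, a contradiction.

Now take $w\in Ly$ with $y(w)=1$. Its image lies in the clique $\bar Ly$. By Lemma 4, $w+az\in X(L)$ for some $a$. Then $w+az=(w+az)^2y\in Ly$, and the claim forces $a=0$. So $w^2\in L$. These squares span $\operatorname{Sym}^2(Ly)$, so $y$ is simplicial for $L$.

**Step 4: conclusion.** Let $y$ be simplicial for $L$, and choose $w\in Ly$ with $y(w)=1$. Projection from $W$ onto $H=\ker y$ along $w$ identifies $L/w$ with $L'+\operatorname{Sym}^2N=L'$. By Lemma 4 and induction, $L'$ is decomposable. By Lemma 2(1), so is $L$. ∎

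## 5. Applications

For a graph $G$ on $n$ vertices, let $L_G$ be the space of symmetric matrices that vanish at the nonedges. If $G$ is connected, its *Laplacian model* is
$$L_G^0=L_G\cap\operatorname{Sym}^2(\mathbf 1^\perp)=\operatorname{span}\{(e_i-e_j)^2:ij\text{ an edge}\}.$$
By the matrix-tree theorem, its determinant is the spanning tree polynomial of $G$, up to a constant. Its ML degree is the *extremal ML degree* of the Hüsler–Reiss graphical model [ACGR].

**Corollary 6 (conjecture of Cox, Misra and Semnani).** *The spanning tree polynomial of a connected graph with at least one edge is homaloidal if and only if the graph is chordal.*

*Proof.* The "if" direction is in [CMS]. For the converse, a spanning tree shows that $L_G^0$ has free diagonal. So if the polynomial is homaloidal, $L_G^0$ is decomposable by Theorem B.

Suppose that $1,\dots,k$ is a chordless cycle with $k\ge4$. By the Cauchy–Schwarz inequality,
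$$x=\sum_{i<k}(e_{i+1}-e_i)^2-\frac1{k-1}(e_k-e_1)^2\in L_G^0$$
is PSD. By Lemma 2(2), it is a sum of squares $w^2\in L_G^0$. Each such $w$ is supported on the cycle, since the other diagonal entries of $x$ vanish. Its support is a clique of $G$, and its coordinates sum to zero. So $w$ is a multiple of some $e_i-e_j$. This gives $x_{1k}\le0$, whereas $x_{1k}=1/(k-1)$. ∎

The Laplacian model of the cone over $G$ is isomorphic to $L_G$ [CMS]. So Corollary 6 contains the chordality theorem of [SU, ADMV], and no critical points of cycles need to be computed.

**Corollary 7.** *Let $p$ be complete and hyperbolic. Suppose that*
$$I(s,\xi)=\gamma(s)\,\Phi(\xi)^{-s}g(\xi)\qquad(\xi\in C)\tag{9}$$
*for two distinct values $s_1,s_2>0$ of $s$, with the same function $g$. Then the ML degree is one. In particular, (9) fails for every nonchordal graphical model.*

*Proof.* By (2), $\psi=(s_2-s_1)^{-1}\,d\log\big(I(s_1,\cdot)/I(s_2,\cdot)\big)$. This is meromorphic on $T$, so Theorem A applies. ∎

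Roverato [Ro] proposed a formula of the form (9) for all graphs, extending the known chordal case. Wong, Moffa and Kuipers [WMK] gave a counterexample. Corollary 7 shows that every nonchordal graph is a counterexample.

The next result is independent of Theorems A and B. It extends the monotonicity under induced subgraphs proved in [ADMV].

**Proposition 8.** *Let $L$ be a model, and let $0\ne R\ne W$ be the range of a PSD element of $L$. Then*
$$\operatorname{MLdeg}(L)\ge\operatorname{MLdeg}(L\cap\operatorname{Sym}^2R)\cdot\operatorname{MLdeg}(L/R).$$
*In particular $\operatorname{MLdeg}(L_G^0)\le\operatorname{MLdeg}(L_G)$, which is Conjecture 4.12 of [ACGR].*

*Proof.* Choose a complement of $R$, and write the elements of $L$ as $\begin{pmatrix}A&U\\U^{\mathsf T}&B\end{pmatrix}$. Let $\mathcal U$ be the space of blocks $U$ that occur with $B=0$.

The substitution $(A,U,B)\mapsto(\varepsilon^2A,\varepsilon U,B)$ is a congruence, so it preserves the ML degree. As $\varepsilon\to0$, the resulting spaces converge to
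$$L_0=(L\cap\operatorname{Sym}^2R)\oplus\mathcal U\oplus(L/R).$$
Nondegenerate critical points persist under small changes of the model and of the data. So it suffices to find enough nondegenerate critical points for $L_0$.

Take data $(\xi',0,\xi'')$ with $\xi'$ and $\xi''$ general. Every pair $(A,B)$ of critical points of the two smaller models gives a critical point $(A,0,B)$. Its Hessian is block diagonal. Two of the blocks are the nondegenerate Hessians of the smaller models. The third is the quadratic form
$$U\mapsto-2\operatorname{tr}(A^{-1}UB^{-1}U^{\mathsf T})\quad\text{on }\mathcal U.$$
This form is definite when $A$ and $B$ are positive definite, so it degenerates only on a proper subvariety of pairs $(A,B)$. General data have no critical points on that subvariety. This proves the inequality.

For the last assertion, take $L=L_G$ and $R=\mathbf1^\perp$, the range of the Laplacian of $G$. ∎

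## 6. Models with constrained diagonal

**Arbitrary determinantal factors occur.** Let $A_1,\dots,A_k$ be positive definite $r\times r$ matrices, with $k\ge2$. Consider the block diagonal model with blocks
$$\begin{pmatrix}tI_r&A_i^{1/2}u\\u^{\mathsf T}A_i^{1/2}&x_i\end{pmatrix},\qquad i=1,\dots,k.$$
Write the data as $\tau t+2\eta^{\mathsf T}u+\sum\xi_ix_i$, and put $A(\xi)=\sum\xi_iA_i$. The substitution $u=tv$, $x_i=x_i'+t\,v^{\mathsf T}A_iv$ turns the log-likelihood into
$$\sum_i(\log x_i'-\xi_ix_i')+rk\log t-t\big(\tau+2\eta^{\mathsf T}v+v^{\mathsf T}A(\xi)v\big).$$
So the MLE is rational, and
$$\Phi=c\,\xi_1\cdots\xi_k\,\big(\tau-\eta^{\mathsf T}A(\xi)^{-1}\eta\big)^{rk}.$$
Every irreducible factor of $\det A(\xi)$ is a pole of $\Phi$. Thus every irreducible polynomial with a definite symmetric determinantal representation occurs as some $q_j$ in Theorem A.

**A rational MLE need not come from an elimination order.** Call a nonzero PSD matrix $Y$ a *pivot* of $L$ if $xYx\in L$ for all $x\in L$. A simplicial covector $y$ gives the pivot $y^2$. Eliminating a scalar block without leaving the model, as in the previous example, also gives a pivot.

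Let $L$ consist of the Hermitian matrices
$$\begin{pmatrix}t&u_1^{\mathsf T}&u_2^{\mathsf T}\\u_1&B_1&0\\u_2&0&B_2\end{pmatrix},\qquad t\in\mathbb R,\quad u_i\in\mathbb R^2,\quad B_i\in\operatorname{Herm}_2(\mathbb C).$$
Viewing them as real symmetric $10\times10$ matrices squares the determinant and does not change the ML degree.

This model has a rational MLE. First consider the model with only one pair $(u,B)$. The substitution $u=tv$, $B=B'+tvv^{\mathsf T}$ shows, as above, that its MLE is rational. In the coordinate $t'=t-u^{\mathsf T}B^{-1}u$, its log-likelihood is $(\log t'-\tau t')+h(u,B)$, where
$$h(u,B)=\log\det B-\tau u^{\mathsf T}B^{-1}u-2\eta^{\mathsf T}u-\xi(B).$$
So the maximizer of $h$ is rational in $(\tau,\eta,\xi)$. With $t'=t-\sum_iu_i^{\mathsf T}B_i^{-1}u_i$, the log-likelihood of $L$ is $\log t'-\tau t'$ plus two functions of the form $h$ in separate variables. Hence the MLE of $L$ is rational.

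However, $L$ has no pivot. The linear space of symmetric $Y$ with $xYx\in L$ for all $x\in L$ is stable under real rescaling of the five complex coordinates. So it contains the diagonal blocks of each of its elements. It also lies in $L$, as we see by taking $x$ to be the identity. A pivot would therefore give a pivot of the form $E_{ii}$ in the Hermitian picture. For the first coordinate, $xE_{ii}x$ fills the zero blocks. For any other coordinate, it makes an entry of $u_1$ or $u_2$ nonreal.

So Theorem B does not extend to all models, even if block elimination is allowed.
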